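# Random-Cluster MCMC for the Ising Model Does Not Mix in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random-cluster dynamics samples the ferromagnetic Ising model in polynomial time on every graph and at every temperature. Feng, Guo and Zhang recently bounded its mixing time by $O(nm\log m)$ on graphs with $n$ vertices and $m$ edges, and conjectured that no near-linear bound holds. We prove this conjecture. There is an absolute constant $a>0$ such that, for every degree bound $\Delta\ge3$ and every temperature in the tree non-uniqueness region, the chain needs at least $m^{1+a}$ steps on some graphs of maximum degree $\Delta$. The range of temperatures is optimal for the relaxation time, except possibly at its endpoint. The bound also holds for cluster weights slightly below 2. The cause is a mismatch between step size and the width of the target: a step changes the number of open edges by at most one, while on our graphs this number has variance at least $m^{1+a}$.

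## 1 Introduction

Auxiliary variables often turn a hard sampling problem into a tractable one. For the ferromagnetic Ising model, updating spins one at a time can take exponential time. The remedy is to update a random set of open edges instead, and then read off the spins from its connected components [9, 27]. Polynomial-time approximation was first achieved by Jerrum and Sinclair [17], and Guo and Jerrum [16] later showed that the simplest edge sampler, the *random-cluster dynamics*, mixes in polynomial time. For large graphs the degree of that polynomial decides whether the method is usable.

Feng, Guo and Zhang [11] recently reduced the upper bound to $O(nm\log m)$. They conjectured that it cannot be reduced to near-linear. Their evidence was the critical slowdown of the Swendsen–Wang algorithm on the complete graph [21], together with unproved predictions for the three-dimensional Ising model. As far as we know, all previous lower bounds for this chain have the form $m\,\mathrm{polylog}\,m$.

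We prove the conjecture by comparing the step size of the chain with the width of its target. Johndrow, Smith, Pillai and Dunson [18] used this comparison to explain why data augmentation fails for imbalanced categorical data, and pointed out that it applies to other samplers. For cluster algorithms, its application to the number of open edges goes back to Li and Sokal [20], and it is the route suggested in [11]. What has been missing is a family of Ising models for which the target is provably too wide by a power of $m$.

We construct such a family from a finite *amplifier*, a two-terminal network that responds to its edge parameters more sharply than any network of independent edges can. Nesting a network inside itself is an idea of Moore and Shannon [24], and underlies the hierarchical lattices of [2]. We obtain the amplifier by iterating the Curie–Weiss limit theorem of Simon and Griffiths [25] and Ellis and Newman [10]. The closest earlier work concerns Dyson's hierarchical model [8], where Bleher and Sinai [5] and Collet and Eckmann [7] found non-Gaussian fixed points whose exponents correspond to a diverging specific heat. Those results treat real-valued spins with all-to-all couplings, and we do not use them. Our degree reduction uses phase gadgets of the kind employed by Sly and Sun [26].

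Section 2 describes the sampler and what is known about it. Section 3 states the results and explains the mechanism. Section 4 treats other algorithms, and Section 5 discusses what remains open. The main proofs are in the Appendix.

## 2 Motivating problem

Let $G=(V,E)$ be a finite graph with $m$ edges. For $\omega\subseteq E$, let $k(\omega)$ be the number of components of $(V,\omega)$. The random-cluster measure with edge parameter $p\in(0,1)$ and cluster weight $q>0$ is
$$
\pi(\omega)\propto\gamma^{|\omega|}q^{k(\omega)},\qquad \gamma=\frac p{1-p}.
$$
The random-cluster dynamics chooses an edge uniformly and resamples its state from the conditional law given all other edges.

The Ising case is $q=2$, with $p=1-e^{-2\beta}$. Giving each component an independent fair sign produces the Ising law, proportional to $\exp(\beta\sum_{uv\in E}\sigma_u\sigma_v)$. Conversely, given $\sigma$, the edges with equal endpoint spins are open independently with probability $p$ [9]. In particular,
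$$
\pi(u\leftrightarrow v)=\langle\sigma_u\sigma_v\rangle, \tag{1}
$$
where $\langle\cdot\rangle$ denotes Ising expectation.

For maximum degree $\Delta$, the tree uniqueness threshold is $(\Delta-1)\tanh\beta=1$, that is, $p=2/\Delta$. For $p<2/\Delta$ the relaxation time of the dynamics is $O(m\log m)$ on every such graph, by Blanca, Chen and Vigoda [3] and the comparison of Ullrich [28]. Miao [22] gives a near-linear sampler for $p\le2/\Delta$, using a different chain. On the critical two-dimensional torus the variance of $|\omega|$ has order $m\log m$ [12], which gives only a logarithmic slowdown.

Other cluster weights behave very differently from each other. For $q\le1$, a closely related chain mixes in near-linear time on every graph [1]. For $q>2$, the dynamics can be superpolynomially slow [4].

## 3 Theory results

### 3.1 Computational complexity and step size

Let $\mathcal P$ be an irreducible, aperiodic kernel that is reversible with respect to $\pi$. Its spectral gap is $\delta(\mathcal P)=1-\lambda_2(\mathcal P)$, and $1/\delta(\mathcal P)$ is its relaxation time. Let $\omega_0,\omega_1$ be consecutive states of the stationary chain. The variational formula for the gap gives
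$$
\delta(\mathcal P)\le\frac{\mathbb E\big[(|\omega_1|-|\omega_0|)^2\big]}{2\operatorname{var}_\pi|\omega|}. \tag{2}
$$
This is the comparison of step size with width. The worst-case time to reach total variation distance $1/4$ satisfies [19, Theorem 12.5]
$$
t_{\rm mix}\ge\big(\delta(\mathcal P)^{-1}-1\big)\log2. \tag{3}
$$

### 3.2 Main results

Our first result concerns the width of the target.

**Theorem 3.1.** *There is an absolute constant $a>0$ with the following property. For every $\Delta\ge3$ and $p\in(2/\Delta,1)$ there are $\varepsilon_0>0$ and $m_0$ such that, whenever $|q-2|\le\varepsilon_0$ and $m\ge m_0$, some connected simple graph with $m$ edges and maximum degree at most $\Delta$ satisfies*
$$
\operatorname{var}_\pi|\omega|\ge m^{1+a}.
$$

The dynamics changes at most one edge per step, so (2) and (3) give the lower bound at once.

**Theorem 3.2.** *On the graphs of Theorem 3.1, the random-cluster dynamics satisfies*
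$$
\delta(\mathcal P)\le\tfrac12m^{-1-a},\qquad t_{\rm mix}\ge m^{1+a}.
$$

Taking $q=2$ proves the conjecture of [11] at every fixed $p\in(0,1)$, since we may choose $\Delta>2/p$. By the upper bound recalled in Section 2, the condition $p>2/\Delta$ cannot be extended to any $p<2/\Delta$.

The main step is a statement about one finite graph. Allow parallel edges, and give each edge its own parameter $\tau_e\in(0,1)$, replacing $\gamma^{|\omega|}$ by $\prod_{e\in\omega}\gamma_e$, where
$$
\gamma_e=\frac{q\tau_e}{1-\tau_e}.
$$
For $q=2$ this corresponds to Ising couplings $J_e=\operatorname{artanh}\tau_e$.

A *network* is such a graph with two distinct terminals $s,t$. Its *transmission* is $\pi(s\leftrightarrow t)$, so a single edge has transmission $\tau_e$. An *amplifier* is a network in which $b\ge1$ edges are designated *active* and the rest are *passive*. Its *response* $\Phi(x)$ is the transmission when all active edges have parameter $x$ and the passive edges keep their parameters.

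**Theorem 3.3.** *For $q=2$ there is an amplifier with $b\ge2$ active edges such that*
$$
\Phi(1/2)=1/2,\qquad \Phi'(1/2)>\sqrt b.
$$

No such amplifier exists for $q=1$. There the edges are independent, and Cauchy–Schwarz gives $\Phi'(1/2)\le\sqrt b$.

### 3.3 Intuition

The derivative of $\pi(s\leftrightarrow t)$ with respect to $\log\gamma$ is the covariance of this event with $|\omega|$. A sharp transition therefore forces a wide distribution of $|\omega|$.

Now nest the amplifier of Theorem 3.3 inside itself $k$ times. The number of edges is of order $b^k$, and the derivative is of order $\Phi'(1/2)^k$, which exceeds $\sqrt{b^k}$ by an exponential factor. The passive edges affect the size only by a constant factor. We can thus use as many of them as we need to reduce degrees and equalize parameters, without changing the exponent.

To find the amplifier, take many copies of a small Ising system and couple their magnetizations at the Curie–Weiss critical point. The combined system responds to its active edges with squared slope proportional to $R$ times their number. Here $R$ is a simple ratio of moments of the small system. One such step gives only a constant.

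However, the combined system can serve as the small system for the next step. Its magnetization has approximately the quartic density $e^{-w^4}$, and a direct calculation shows that each repetition multiplies $R$ by
$$
\frac{3(1-g)^2}{2(3g-1)}=1.19\ldots,\qquad g=\frac{4\,\Gamma(3/4)^2}{\Gamma(1/4)^2}=0.4569\ldots
$$
Finitely many repetitions therefore exceed any required constant.

## 4 Consequences for other algorithms

Theorem 3.1 is a property of the target, so it applies beyond one chain.

**Corollary 4.1.** *The following hold on the graphs of Theorem 3.1.*

1. *Every $\pi$-reversible kernel that changes at most $\ell$ edges per step has spectral gap at most $\ell^2m^{-1-a}/2$.*
2. *The covariance matrix of the edge indicators has an eigenvalue at least $m^a$.*
3. *For $q=2$, the Swendsen–Wang algorithm has spectral gap at most $m^{-a}/4$.*

*Proof.* The first claim is (2). For the second, evaluate the quadratic form at the constant vector. For the third, consider the chain $\omega_0\to\sigma\to\omega_1$. Given $\sigma$, the counts $|\omega_0|$ and $|\omega_1|$ are independent binomial variables with the same law and at most $m$ trials. Hence $\mathbb E(|\omega_1|-|\omega_0|)^2\le m/2$, and (2) applies. ∎

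The second claim rules out spectral independence for this measure, even at bounded degree. The third holds at every temperature in the non-uniqueness region. Larger Swendsen–Wang exponents are known at particular critical points [21, 22].

The slowdown is also present in equilibrium. For the stationary random-cluster dynamics, the lag-one autocorrelation of $|\omega|$ equals one minus the right side of (2), and so is at least $1-m^{-1-a}/2$.

## 5 Discussion

The worst-case mixing time of the random-cluster dynamics for the Ising model on bounded-degree graphs now lies between $m^{1+a}$ and $O(m^2\log m)$. Our constant $a$ comes from a finite sequence of limit theorems. We have not computed it, and we expect it to be small. The optimal exponent remains open, as does the endpoint $p=2/\Delta$.

Theorem 3.2 shows that near-linear mixing on all graphs already fails for some $q<2$. We do not know whether it fails for every $q>1$. Our graphs are constructed for the purpose, so the theorem does not decide the behavior on $\mathbb Z^3$. Nor does it exclude a near-linear sampler built on a different principle.

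# Appendix

We use three classical inequalities for finite ferromagnets. Write $\sigma_A=\prod_{v\in A}\sigma_v$.

- **Griffiths** [13]. We have $\langle\sigma_A\sigma_B\rangle\ge\langle\sigma_A\rangle\langle\sigma_B\rangle$, and fixing some spins to $+1$ does not decrease $\langle\sigma_A\rangle$.
- **GHS** [14]. If $X=\sum_vw_v\sigma_v$ with all $w_v\ge0$, then $\log\langle e^{hX}\rangle$ has nonpositive third derivative for $h\ge0$.
- **FKG** [15]. For $q\ge1$, increasing functions of $\omega$ have nonnegative covariance.

## A Proof of Theorem 3.3

### A.1 Preliminary definitions

Put $J_0=\operatorname{artanh}(1/2)$. A *block* consists of:

- a finite zero-field ferromagnetic Ising model, possibly with parallel edges;
- $b\ge1$ active edges, each with coupling $J_0$;
- a statistic $X=\sum_vw_v\sigma_v$ with positive weights $w_v$.

Define
$$
Y=\frac1{\sqrt b}\sum_{uv\text{ active}}\sigma_u\sigma_v,\qquad
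D=\operatorname{cov}(X^2,Y),\qquad
\kappa=3(\mathbb EX^2)^2-\mathbb EX^4 .
$$
Call the block *admissible* if $D>0$ and $\kappa>0$. In that case its *gain* is
$$
R=D^2/\kappa .
$$
Rescaling $X$ changes neither admissibility nor $R$.

Two spins joined by one active edge, with $X=\sigma_1+\sigma_2$, form an admissible block. Indeed, $D=3/2$ and $\kappa=15$.

### A.2 A Curie–Weiss limit

Fix an admissible block and rescale $X$ so that $\mathbb EX^2=1$. Take $N$ independent copies, put $S=\sum_{i=1}^NX^{(i)}$, and reweight their joint law by $\exp(S^2/2N)$. This adds passive ferromagnetic edges between pairs of distinct spins. We obtain a new block $\mathcal B_N$ with $Nb$ active edges and statistics
$$
X_N=(\kappa/24)^{1/4}N^{-3/4}S,\qquad Y_N=N^{-1/2}\sum_{i=1}^NY^{(i)}.
$$
Let $Z$ be an independent standard Gaussian, and put
$$
W_N=X_N+(\kappa/24)^{1/4}N^{-1/4}Z.
$$
Let $W$ have density proportional to $e^{-w^4}$. The next lemma follows the Gaussian smoothing method of [10], while also keeping track of $Y_N$.

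**Lemma A.1.** *Suppose $f_N\to f$ pointwise and $|f_N(w)|\le Ce^{C|w|}$ for all $N$ and $w$. Then*
$$
\mathbb Ef_N(W_N)\to\mathbb Ef(W),\qquad
\operatorname{cov}(f_N(W_N),Y_N)\to\sqrt{6R}\,\operatorname{cov}(f(W),W^2).
$$

*Proof.* Put $h=S/N+Z/\sqrt N$ and $\rho=(24/(\kappa N))^{1/4}$, so that $h=\rho W_N$. Relative to $N$ independent copies of the block and Lebesgue measure, the joint density of the spins and $h$ is proportional to $\exp(hS-Nh^2/2)$. Given $h$, the copies are therefore independent, each tilted by $e^{hX}$. The density of $h$ is proportional to $e^{-NU(h)}$, where
$$
U(h)=\frac{h^2}2-\log\mathbb Ee^{hX}=\frac\kappa{24}h^4+O(h^6)\qquad(h\to0).
$$

The function $U$ is even, and GHS gives $U''\ge0$. It is positive for small $h\ne0$, and hence for all $h\ne0$. Also $U(h)\ge h^2/2-\|X\|_\infty|h|$. It follows that $U(h)\ge c\min(h^2,h^4)$ for some $c>0$. Thus
$$
NU(\rho w)\to w^4,\qquad NU(\rho w)\ge c'\min(w^2,w^4), \tag{4}
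$$
with $c'>0$ independent of $N$. Dominated convergence proves the first limit.

Next let $y(h)=\mathbb E[Ye^{hX}]/\mathbb Ee^{hX}$. This function is even, analytic and bounded on $\mathbb R$, and $y''(0)=D$. Hence
$$
|y(h)-y(0)-Dh^2/2|\le C'h^4\qquad\text{for all real }h.
$$
Since $\mathbb E[Y_N\mid h]=\sqrt N\,y(h)$ and $\sqrt N D\rho^2/2=\sqrt{6R}$, we get
$$
\mathbb E[Y_N\mid W_N]=\sqrt N\,y(0)+\sqrt{6R}\,W_N^2+O\big(N^{-1/2}W_N^4\big),
$$
with a uniform constant in the error term. The first term does not affect the covariance. The second limit now follows from the first. ∎

### A.3 Increasing the gain

**Lemma A.2.** *There are admissible blocks with arbitrarily large gain.*

*Proof.* Direct integration gives $\mathbb EW^4=1/4$ and $\mathbb EW^2=\Gamma(3/4)/\Gamma(1/4)$. So
$$
g=\frac{(\mathbb EW^2)^2}{\mathbb EW^4}=\frac{8\pi^2}{\Gamma(1/4)^4},
$$
by the reflection formula. (Here $\pi$ is the numerical constant.) Since $3.62<\Gamma(1/4)<3.63$, we have $0.45<g<0.46$.

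Let $D_N$ and $\kappa_N$ be the quantities $D$ and $\kappa$ for $\mathcal B_N$. Adding an independent centered Gaussian to $X_N$ changes neither its fourth cumulant nor the covariance of its square with $Y_N$. Lemma A.1 therefore gives
$$
\kappa_N\to3(\mathbb EW^2)^2-\mathbb EW^4=\frac{3g-1}4,\qquad
D_N\to\sqrt{6R}\operatorname{var}(W^2)=\sqrt{6R}\,\frac{1-g}4 .
$$
Both limits are positive, so $\mathcal B_N$ is admissible for large $N$. Moreover,
$$
\frac{D_N^2}{\kappa_N}\to\frac{3(1-g)^2}{2(3g-1)}\,R\ \ge\ \frac{3(0.54)^2}{2(0.38)}\,R>1.15\,R .
$$
Thus every admissible block yields a finite admissible block with gain greater than $1.15R$. Start from the two-spin block and repeat. ∎

### A.4 Attaching the terminals

Let $\eta_*>0$ solve $\mathbb Ee^{\eta_*W}=3$, and put
$$
c_*=\operatorname{cov}(e^{\eta_*W},W^2)=\operatorname{cov}(\cosh(\eta_*W),W^2).
$$
This absolute constant is positive, because both functions in the last covariance increase strictly with $|W|$. By Lemma A.2, fix an admissible block with $R>6/c_*^2$, and form $\mathcal B_N$.

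Choose $\eta_N>0$ with $\mathbb Ee^{\eta_NX_N}=3$. The functions $\eta\mapsto\mathbb Ee^{\eta X_N}$ increase on $[0,\infty)$. By Lemma A.1 they converge pointwise to the strictly increasing function $\mathbb Ee^{\eta W}$. Hence $\eta_N\to\eta_*$.

Add two new spins $s,t$, with passive edges giving the weight
$$
\exp\big(\tfrac12\eta_NX_N(\sigma_s+\sigma_t)\big).
$$
Hold the passive couplings and the coefficients of $X_N$ fixed, and let the active coupling $J=\operatorname{artanh}x$ vary. Write $\mathbb E_J$ for expectation in $\mathcal B_N$ with this coupling. By (1) and spin-flip symmetry, the response $\Phi_N$ satisfies
$$
\frac{1+\Phi_N(x)}{1-\Phi_N(x)}=\frac{\mathbb P(\sigma_s=\sigma_t)}{\mathbb P(\sigma_s\ne\sigma_t)}=\mathbb E_Je^{\eta_NX_N}.
$$
In particular, $\Phi_N(1/2)=1/2$.

Take logarithms and differentiate at $x=1/2$. The factors $1-x^2$ and $1-\Phi_N^2$ cancel, leaving
$$
\Phi_N'(1/2)=\frac{\sqrt{Nb}}2\,\frac{\operatorname{cov}(e^{\eta_NX_N},Y_N)}{\mathbb Ee^{\eta_NX_N}}
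=\frac{\sqrt{Nb}}2\,\frac{\operatorname{cov}(e^{\eta_NW_N},Y_N)}{\mathbb Ee^{\eta_NW_N}} .
$$
The second equality holds because the independent Gaussian contributes the same factor to numerator and denominator. By Lemma A.1,
$$
\frac{\Phi_N'(1/2)}{\sqrt{Nb}}\to\frac{\sqrt{6R}\,c_*}6>1 .
$$
This amplifier has $Nb$ active edges, so any sufficiently large $N$ proves Theorem 3.3. ∎

## B Proof of Theorem 3.1

### B.1 Preparatory results

**Lemma B.1.** *For any $q>0$, replacing an edge of parameter $x$ by a network of transmission $x$ preserves all connection probabilities between the original vertices.*

*Proof.* Give each configuration of the network the weight $q^{k_0}\prod_{e\in\omega}\gamma_e$, where $k_0$ counts the components containing neither terminal. Let $Z_1$ and $Z_0$ be the total weights of configurations with connected and disconnected terminals. Inside a larger graph, the network acts as one edge with $\gamma_e=Z_1/Z_0$. Its transmission in isolation is
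$$
\frac{qZ_1}{qZ_1+q^2Z_0}=\frac{\gamma_e}{\gamma_e+q},
$$
which is the parameter $\tau_e$ of that edge. ∎

Consequently, substituting one amplifier for every active edge of another composes their responses and multiplies their numbers of active edges.

Fix the amplifier of Theorem 3.3, with response $\Phi_*$ and $b_*$ active edges. Define the absolute constant $a>0$ by
$$
\Phi_*'(1/2)^2=b_*^{1+3a}.
$$

**Lemma B.2.** *Let $q=2$. For every $x_0\in(0,1)$ and $K>0$ there is an amplifier with $b\ge2$, $\Phi(x_0)=1/2$ and $\Phi'(x_0)>K\,b^{1/2+a}$.*

*Proof.* There is an amplifier with one active edge whose response satisfies $\Psi(x_0)=1/2$ and $\Psi'(x_0)>0$. Add a passive edge in series if $x_0>1/2$, or in parallel if $x_0<1/2$.

Compose it with $j$ copies of $\Phi_*$ to obtain $\Phi=\Phi_*\circ\cdots\circ\Phi_*\circ\Psi$. Then $b=b_*^j$ and $\Phi'(x_0)=\Psi'(x_0)\,b^{1/2+3a/2}$. Take $j$ large. ∎

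Now fix $\Delta\ge3$ and $p>2/\Delta$. Put $\beta=-\tfrac12\log(1-p)$ and $\theta=\tanh\beta$, so that $(\Delta-1)\theta>1$. Let $\mu\in(0,1)$ be the root magnetization, under plus boundary conditions, of the infinite tree in which each vertex has $\Delta-1$ children. The plus measure $\nu_+$ on the $\Delta$-regular tree has edge marginal
$$
\nu(\sigma,\sigma')\propto e^{\beta\sigma\sigma'}(1+\mu\sigma)(1+\mu\sigma'). \tag{5}
$$
Write $c_1=\nu(\sigma)$ and $c_2=\nu(\sigma\sigma')$ for its moments.

We use the following result of Montanari, Mossel and Sly [23, Theorem 2.4 and Lemma 4.1]. Let $G_n$ be simple $\Delta$-regular graphs on $n$ vertices that converge locally to the tree and have edge expansion bounded below. Random regular graphs supply such a sequence [6]. Put $M=\sum_v\sigma_v$. Then:

- the Ising law near a uniform vertex converges to the equal mixture of $\nu_+$ and its spin flip;
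- conditionally on $M>0$, it converges to $\nu_+$;
- $\mathbb P(M=0)\to0$.

By symmetry and Jensen's inequality, these statements imply
$$
\frac1{|E(G_n)|}\sum_{uv\in E(G_n)}\langle\sigma_u\sigma_v\rangle\to c_2,\qquad
\liminf_n\,\langle(M/n)^2\rangle\ge c_1^2. \tag{6}
$$

**Lemma B.3.** *For every $r$ there is a sequence of simple graphs of maximum degree at most $\Delta$, each with $r$ distinguished vertices ("ports") of degree $\Delta-1$, such that the Ising law of the port spins at inverse temperature $\beta$ converges to*
$$
\frac12\sum_{\phi=\pm1}\ \prod_{i=1}^r\frac{1+\phi\mu\sigma_i}2 . \tag{7}
$$

*Proof.* Choose independent uniform oriented edges $(u_i,v_i)$, $i\le r$, of $G_n$. Consider a set $A$ of their endpoints that contains one endpoint of $j_1$ edges and both endpoints of $j_2$ edges, with $j_1$ even. We claim that, in probability over the chosen edges,
$$
\langle\sigma_A\rangle\to c_1^{j_1}c_2^{j_2}. \tag{8}
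$$

For fixed $L$, the radius-$L$ neighborhoods of these edges are disjoint trees with probability tending to one. Fix their boundary spins to $+1$. By Griffiths' inequality, $\langle\sigma_A\rangle$ is at most a product of expectations on finite trees. Letting $L\to\infty$ proves the upper bound in (8).

When $|A|=2$, the average of $\langle\sigma_A\rangle$ has the matching lower bound by (6). Together with the upper bound and $0\le\langle\sigma_A\rangle\le1$, this proves (8) for pairs. For general $A$, partition it into its $j_2$ edges and $j_1/2$ further pairs. Griffiths' inequality then gives the lower bound in (8).

Odd correlations vanish. We can therefore choose the edges deterministically so that the law of their $2r$ endpoint spins converges to the equal mixture of $\nu^{\otimes r}$ and its spin flip.

Delete these edges. This reweights the law by $\prod_ie^{-\beta\sigma_{u_i}\sigma_{v_i}}$, which cancels the exponential factors in (5). The vertices $u_1,\ldots,u_r$ are the required ports. ∎

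### B.2 Amplifiers of bounded degree

Call an amplifier *standard* if it is a simple graph of maximum degree at most $\Delta$, its terminals have degree one, and every passive edge has $\gamma_e=p/(1-p)$. For $q=2$ its passive edges thus have parameter $\theta$. Put $\tau_*=\theta^2\mu^2/2$.

**Lemma B.4.** *Let $q=2$. For every $x_0\in(0,1)$ and $\varepsilon>0$ there is a standard amplifier with $b\ge2$ whose response $F$ satisfies*
$$
|F(x_0)-\tau_*|<\varepsilon,\qquad F'(x_0)>b^{1/2+a}. \tag{9}
$$

*Proof.* Apply Lemma B.2 at the input $\mu^2x_0$, with $K=\theta^{-2}\mu^{-4}$. Call the resulting amplifier $H$ and its response $\Phi$. The function
$$
F_0(x)=\theta^2\mu^2\,\Phi(\mu^2x)
$$
satisfies (9). We approximate it by the response of a standard amplifier.

The couplings $J_\ell=\operatorname{artanh}(\mu^2\theta^\ell)$ tend to zero as $\ell\to\infty$. For large $\ell$, round each passive coupling of $H$ to a positive integer multiple of $J_\ell$. By continuity, the corresponding $F_0$ still satisfies (9). After splitting edges into parallel edges, we may assume that every passive edge of $H$ has parameter $\mu^2\theta^\ell$.

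Choose $r$ larger than the maximum degree of $H$, and replace each vertex of $H$ by its own copy of a graph from Lemma B.3. Using each port at most once, make three kinds of connections:

- For each passive edge of $H$, join ports of the two corresponding copies by a new path of $\ell$ passive edges.
- For each active edge of $H$, join such ports by one active edge.
- Attach two new terminals, by single passive edges, to ports $w_s,w_t$ in the copies representing $s,t$.

The result is a standard amplifier with $b$ active edges.

Summing over the interior spins of a path leaves a weight proportional to $1+\theta^\ell\sigma\sigma'$ on its two ports. An active edge has weight proportional to $1+x\sigma\sigma'$. Write $\xi_e$ for $\theta^\ell$ or $x$, respectively, and $w_e,w_e'$ for the ports used by $e\in E(H)$. By (1),
$$
F(x)=\theta^2\,
\frac{\mathbb E\big[\sigma_{w_s}\sigma_{w_t}\prod_e(1+\xi_e\sigma_{w_e}\sigma_{w_e'})\big]}
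{\mathbb E\big[\prod_e(1+\xi_e\sigma_{w_e}\sigma_{w_e'})\big]},
$$
where the expectation is over the independent port laws of the copies.

The numerator and denominator are polynomials in $x$ of degree at most $b$. Their coefficients converge as the port laws tend to (7). In that limit, the copy representing $v$ has an independent fair sign $\phi_v$. Given these signs, the ports are independent with means $\mu\phi_v$. Since no port is used twice, the limiting ratio is
$$
\theta^2\mu^2\,
\frac{\mathbb E\big[\phi_s\phi_t\prod_{e=uv}(1+\mu^2\xi_e\phi_u\phi_v)\big]}
{\mathbb E\big[\prod_{e=uv}(1+\mu^2\xi_e\phi_u\phi_v)\big]}=F_0(x).
$$
The limiting denominator is positive, so $F(x_0)\to F_0(x_0)$ and $F'(x_0)\to F_0'(x_0)$. Sufficiently large copies therefore give (9). ∎

### B.3 Completing the proof

The proof has three parts. We select a finite family of amplifiers, nest them, and convert the resulting slope into a variance bound.

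**Part (a): a finite family.** Let $I\subset(0,1)$ be a compact interval whose interior contains $\theta$ and $\tau_*$. For each $x_0\in I$, Lemma B.4 gives a standard amplifier with $F(x_0)$ in the interior of $I$ and $F'(x_0)>b^{1/2+a}$.

With $p$ fixed, the response is a smooth function of $(x,q)$. Both conditions therefore persist near $(x_0,2)$. By compactness, there are a finite family $\mathcal H$ of standard amplifiers and $\varepsilon_0\in(0,1)$ such that, for every $x\in I$ and $|q-2|\le\varepsilon_0$, some member of $\mathcal H$ satisfies
$$
F(x)\in I,\qquad \partial_xF(x)>b^{1/2+a}. \tag{10}
$$
Decrease $\varepsilon_0$ so that the transmission $\gamma/(\gamma+q)$ of a single edge also lies in $I$. Let $P$ and $b_{\max}$ be the largest numbers of passive and active edges in $\mathcal H$. Fix $q$ with $|q-2|\le\varepsilon_0$.

**Part (b): nesting.** Let $G^{(0)}$ be a single edge. Given $G^{(j-1)}$ with transmission $T_{j-1}\in I$, choose $H_j\in\mathcal H$ satisfying (10) at $x=T_{j-1}$. Substitute a copy of $G^{(j-1)}$ for each of its $b_j$ active edges, and call the result $G^{(j)}$. By Lemma B.1, its transmission $T_j$ lies in $I$.

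Terminals have degree one, so every $G^{(j)}$ is simple and has maximum degree at most $\Delta$. All of its edges have the same $\gamma_e=\gamma$.

Put $B_k=b_1\cdots b_k$. The edge counts satisfy $m_j\le b_jm_{j-1}+P$. Since each $b_j\ge2$,
$$
m_k\le B_k\Big(1+\sum_{j=1}^k\frac P{B_j}\Big)\le(1+P)B_k. \tag{11}
$$

Keep these graphs fixed, and vary the common value $z=\log\gamma$. Let $F_j(x,z)$ be the response of $H_j$ when its passive edges have $\gamma_e=e^z$. Lemma B.1 gives
$$
T_j(z)=F_j(T_{j-1}(z),z).
$$
The derivative $\partial_zF_j$ is the covariance of $\mathbf 1\{s\leftrightarrow t\}$ with the number of open passive edges. It is nonnegative by FKG. Also $T_0'=T_0(1-T_0)\ge c_I$, where $c_I=\min_{x\in I}x(1-x)>0$. At the original value of $z$, the chain rule and (10) now give
$$
T_k'\ge c_I\prod_{j=1}^k\partial_xF_j\ge c_I\,B_k^{1/2+a}. \tag{12}
$$

**Part (c): the width of the target.** Given a large $m$, take the largest $k$ with $(1+P)B_k\le m$. Then
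$$
B_k>\frac m{(1+P)\,b_{\max}} .
$$
Keep only the component of $G^{(k)}$ containing $s$. It also contains $t$, since $T_k>0$, and it has at most $m$ edges by (11). Attach a pendant path at $s$ to bring the number of edges to exactly $m$.

The resulting graph is connected and simple, with maximum degree at most $\Delta$. Neither operation changes the function $T_k(z)=\pi(s\leftrightarrow t)$. On this graph, Cauchy–Schwarz gives
$$
T_k'=\operatorname{cov}_\pi\big(\mathbf 1\{s\leftrightarrow t\},|\omega|\big)\le\tfrac12\big(\operatorname{var}_\pi|\omega|\big)^{1/2}.
$$
Combining this with (12),
$$
\operatorname{var}_\pi|\omega|\ge4c_I^2B_k^{1+2a}\ge4c_I^2\Big(\frac m{(1+P)\,b_{\max}}\Big)^{1+2a}.
$$
The right side exceeds $m^{1+a}$ once $m\ge m_0(\Delta,p)$. This proves Theorem 3.1. ∎

## References

1. N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant and T.-D. Vuong. Log-concave polynomials IV. *STOC*, 2021.
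2. A. N. Berker and S. Ostlund. Renormalisation-group calculations of finite systems. *J. Phys. C* 12, 1979.
3. A. Blanca, Z. Chen and E. Vigoda. Swendsen–Wang dynamics for general graphs in the tree uniqueness region. *Random Structures Algorithms* 56, 2020.
4. A. Blanca and A. Sinclair. Dynamics for the mean-field random-cluster model. *RANDOM*, 2015.
5. P. M. Bleher and Ya. G. Sinai. Critical indices for Dyson's asymptotically hierarchical models. *Comm. Math. Phys.* 45, 1975.
6. B. Bollobás. *Random Graphs*, 2nd ed., Cambridge, 2001; and The isoperimetric number of random regular graphs, *European J. Combin.* 9, 1988.
7. P. Collet and J.-P. Eckmann. *A Renormalization Group Analysis of the Hierarchical Model in Statistical Mechanics*. Springer, 1978.
8. F. J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. *Comm. Math. Phys.* 12, 1969.
9. R. G. Edwards and A. D. Sokal. Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm. *Phys. Rev. D* 38, 1988.
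10. R. S. Ellis and C. M. Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. *Z. Wahrsch. Verw. Gebiete* 44, 1978.
11. W. Feng, H. Guo and Y. Zhang. An $\widetilde O(n^2)$-time sampler for zero-field ferromagnetic Ising models. arXiv:2609.26197, 2026. See Theorem 4 and Section 6.
12. A. E. Ferdinand and M. E. Fisher. Bounded and inhomogeneous Ising models I. *Phys. Rev.* 185, 1969.
13. S. Friedli and Y. Velenik. *Statistical Mechanics of Lattice Systems*. Cambridge, 2017.
14. R. B. Griffiths, C. A. Hurst and S. Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. *J. Math. Phys.* 11, 1970.
15. G. Grimmett. *The Random-Cluster Model*. Springer, 2006.
16. H. Guo and M. Jerrum. Random cluster dynamics for the Ising model is rapidly mixing. *Ann. Appl. Probab.* 28, 2018.
17. M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model. *SIAM J. Comput.* 22, 1993.
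18. J. E. Johndrow, A. Smith, N. Pillai and D. B. Dunson. MCMC for imbalanced categorical data. arXiv:1605.05798, 2016.
19. D. A. Levin and Y. Peres. *Markov Chains and Mixing Times*, 2nd ed. AMS, 2017.
20. X.-J. Li and A. D. Sokal. Rigorous lower bound on the dynamic critical exponents of the Swendsen–Wang algorithm. *Phys. Rev. Lett.* 63, 1989.
21. Y. Long, A. Nachmias, W. Ning and Y. Peres. A power law of order 1/4 for critical mean field Swendsen–Wang dynamics. *Mem. Amer. Math. Soc.* 232, 2014.
22. T. Miao. Near-linear-time sampling of the ferromagnetic Ising model at the tree uniqueness threshold. arXiv:2611.04786, 2026.
23. A. Montanari, E. Mossel and A. Sly. The weak limit of Ising models on locally tree-like graphs. *Probab. Theory Related Fields* 152, 2012. Numbering follows arXiv:0912.0719.
24. E. F. Moore and C. E. Shannon. Reliable circuits using less reliable relays. *J. Franklin Inst.* 262, 1956.
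25. B. Simon and R. B. Griffiths. The $(\phi^4)_2$ field theory as a classical Ising model. *Comm. Math. Phys.* 33, 1973.
26. A. Sly and N. Sun. Counting in two-spin models on $d$-regular graphs. *Ann. Probab.* 42, 2014.
27. R. H. Swendsen and J.-S. Wang. Nonuniversal critical dynamics in Monte Carlo simulations. *Phys. Rev. Lett.* 58, 1987.
28. M. Ullrich. Rapid mixing of Swendsen–Wang dynamics in two dimensions. *Dissertationes Math.* 502, 2014.
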